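\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate,times,tikz}

\newcommand{\floor}[1]{{\lfloor #1 \rfloor}}
\newcommand{\inte}{{\rm int}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Proof of the Diffuse Reflection Radius Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox-Epstein, T\'oth, and Winslow proved that a simple $n$-gon in general position contains a point that lights its whole interior within $\floor{(n-2)/4}$ diffuse reflections, that this bound is tight, and that such a point can be found in $O(n\log n)$ time. We give a shorter proof of all three statements. The spread of light is controlled by one integer that drops by two with each reflection, and the light source is found by binary search along a most balanced diagonal of the polygon.
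\end{abstract}

\section{Introduction}

A matte wall sends the light that hits it back in every direction. How many such reflections does a well-placed lamp need to light a polygonal room? Let $P$ be a simple polygon, regarded as a closed region. It is in \emph{general position} if no three vertices are collinear. Two points \emph{see} each other if the open segment between them lies in $\inte(P)$, and a \emph{wall point} is a point of $\partial P$ other than a vertex. A \emph{diffuse reflection path} is a polygonal path whose consecutive vertices see each other and whose internal vertices, the \emph{reflections}, are wall points. Let $V_k(s)$ be the set of points reached from $s$ by such paths with at most $k$ reflections. We give a new proof of the following theorem.

\begin{theorem}[Fox-Epstein, T\'oth, and Winslow~\cite{FTW16}]\label{thm:radius}
Every simple polygon $P$ with $n\geq 3$ vertices in general position has a point $s\in\inte(P)$ with $\inte(P)\subseteq V_{\floor{(n-2)/4}}(s)$, and such a point can be computed in $O(n\log n)$ time. The bound $\floor{(n-2)/4}$ cannot be lowered for any $n$.
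\end{theorem}

\paragraph{Motivation and Related Work.}
The least number of reflections that suffices for some interior source is the \emph{diffuse reflection radius} of $P$, and the least number that suffices for all of them is the \emph{diffuse reflection diameter}. Barequet et al.~\cite{BCF16} proved the tight bound $\floor{n/2}-1$ for the diameter. The corresponding bound for paths that may turn anywhere in the interior appears in~\cite{KMP10}. Khan et al.~\cite{KPA13} bounded both parameters for convex-quadrilateralizable polygons, in models where light may graze an edge.

The only earlier proof of Theorem~\ref{thm:radius} that we know is the original one~\cite{FTW16}. It uses the diameter theorem to derive a sufficient condition on the parts of $P$ hidden from $s$. It then obtains a first candidate for $s$ from a generalized kernel and a Helly-type theorem, and improves it in up to three sweeps with an augmented persistent data structure. Certain extremal positions, called double violators, need a separate case analysis.

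\paragraph{Proof Technique.}
Our proof uses none of the diameter theorem, the kernel, the Helly-type theorem, or the persistent data structure, and it has no double violators to repair. In Section~\ref{sec:prelim} we cover the dark part of $P$ by pockets and track the largest number of edges in one pocket or in two pockets that see each other. This number drops by two with each reflection. In Section~\ref{sec:witness} we find a source for which it is less than $\floor{n/2}$ at the start. We move the source along a diagonal that splits the edges as evenly as possible. Every obstruction then lies either ahead of the source or behind it, and there are too few vertices for one kind to give way directly to the other. We rely only on the standard description of visibility polygons (Proposition~\ref{prop:standard}) and, for the running time, on three standard algorithms.

Several ideas come from earlier work. The two ways of sending light into a pocket, and the observation that a slow step leaves a window collinear with a wall, are due to Barequet et al.~\cite{BCF16}. Dependent pockets, the idea of sliding the source, and the use of the few large pockets to save time are from~\cite{FTW16}. Our Lemma~\ref{lem:condition} is a combined form of Lemmas~5 and~6 there, with a different proof. Both papers use zig-zag polygons for lower bounds. Balanced diagonals go back to Chazelle~\cite{Cha82}, and Aronov et al.~\cite{AKP15} also find splitting diagonals by combining shortest paths with ray shooting. The new ingredients are the single decreasing weight and the choice of the segment to be searched.

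\section{Preliminaries}
\label{sec:prelim}

From now on $P$ is in general position. A point of $P$ is \emph{ordinary} if it is not a vertex. An interior point $s$ is \emph{generic} if no segment in $P$ with endpoint $s$ contains two vertices. A \emph{chord} joins two boundary points that see each other, and a \emph{diagonal} is a chord between two vertices. A set \emph{overlaps} an edge if it contains a wall point of that edge. Since $P$ is simply connected, a triangle lies in $P$ whenever its sides do.

A \emph{pocket} is a closed subpolygon $U$ cut off by a chord $ab$, where $a$ is a vertex, $b$ is a wall point, and the angle of $U$ at $a$ is less than $\pi$. We call $ab$ the \emph{window} of $U$, $a$ its \emph{apex}, and the edge containing $b$ its \emph{end edge}. The \emph{size} $|U|\geq 2$ is the number of vertices of $P$ in $U$. It is also the number of edges that $U$ overlaps, and $U$ contains all of these edges except the end edge. Hence two disjoint pockets $U$ and $W$ together overlap $|U|+|W|$ edges, or one fewer if they have the same end edge.

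The next proposition is the usual description of the visibility polygon of a point or an edge; see~\cite{G07,GHL87} for (a) and (b), and~\cite{AGTZ02,BLM02} for (c). General position and genericity ensure that windows end at wall points.

\begin{proposition}\label{prop:standard}
Let $Q$ be a simple polygon in general position, and let $\sigma$ be a generic point, a vertex, or the relative interior of an edge of $Q$. There is a finite family of pairwise disjoint pockets of $Q$, the \emph{pockets of $\sigma$}, with the following properties.
\begin{enumerate}[(a)]\itemsep 0pt
\item None of them overlaps an edge containing $\sigma$. An ordinary point not on such an edge sees a point of $\sigma$ if and only if it lies in none of them.
\item If $\sigma$ is a point, their windows are the chords $ab$ that prolong a segment $\sigma a\subset Q$ beyond a vertex $a$, and $\sigma$ sees no vertex of a pocket other than its apex.
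\item While $\sigma$ moves continuously through generic points, there is no change in the vertices it sees, the apexes of its pockets, or the edges that each pocket overlaps.
\end{enumerate}
\end{proposition}

Two subsets of $P$ are \emph{dependent} if an ordinary point of one sees an ordinary point of the other. The rest of this section proves the following sufficient condition.

\begin{lemma}\label{lem:condition}
Let $s$ be generic. If every pocket of $s$, and the union of every two dependent pockets of $s$, overlaps at most $2k+1$ edges, then $\inte(P)\subseteq V_k(s)$.
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!30] (-1,1)--(-2.2,2.2)--(-3.2,2.2)--cycle;
\fill[gray!30] (1,1)--(3,0.6)--(3.2,2.2)--(2.2,2.2)--cycle;
\draw[thick] (-1.8,-0.7)--(1.8,-0.7)--(1,1)--(3,0.6)--(3.2,2.2)--(-3.2,2.2)--(-1,1)--cycle;
\draw[dotted] (-1,1)--(0,0)--(1,1);
\draw[dashed] (-1,1)--(-2.2,2.2) (1,1)--(2.2,2.2);
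\draw (-1,1)--(1,1);
\fill (0,0) circle (1.5pt) node[below] {$s$};
\node at (-0.85,1.25) {$a$};
\node at (0.85,1.3) {$a'$};
\node at (0,-2) {(a)};
\begin{scope}[xshift=6.5cm]
\fill[gray!30] (2,0)--(3.2,-1.6)--(6,-1)--(4,0)--cycle;
\draw[gray,line width=4pt] (0,0)--(2,0);
\draw[thick] (-1.6,0)--(2,0)--(3.2,-1.6)--(6,-1)--(0,2)--(0.8,2.6);
\draw[dashed] (0,2)--(0,0) (2,0)--(4,0);
\draw[dotted,thick] (0,2)--(-0.5,0);
\fill (-0.5,0) circle (1.5pt);
\node at (-0.5,-0.4) {$p$};
\node at (0,-0.35) {$b$};
\node at (1.85,-0.35) {$c$};
\node[left] at (0,2) {$a$};
\node[right] at (6,-1) {$d$};
\node[above] at (-1.3,0) {$e$};
\node at (2,-2) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) Two dependent pockets of $s$, of sizes 2 and 3. They overlap four edges and form the shadow of $aa'$. (b) A pocket of size 4 with window $ab$ is lit from $p$. Its children are the strip $bc$ and a pocket of size 3. Both are flush with $e$.}
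\label{fig:pockets}
\end{figure}

\subsection{Covering the Dark Points}

Fix a source $s$. A \emph{strip} is a closed segment contained in an edge, and its size is defined to be~1. A \emph{$j$-cover} is a finite family of pockets and strips, no two sharing an ordinary point, such that
\begin{enumerate}[(i)]\itemsep 0pt
\item every ordinary point outside all members lies in $V_j(s)$; and
\item every wall point of a strip lies in $V_{j+1}(s)$.
\end{enumerate}
The \emph{weight} of a member is its size. The weight of a pair of members is the sum of their sizes, minus one if they are two pockets with the same end edge. Thus for one or two pockets, the weight is the number of edges overlapped. A cover \emph{has weight at most $M$} if this holds for each member and each dependent pair of members.

\begin{lemma}\label{lem:step}
If there is a $j$-cover of weight at most $M$, where $M\geq 2$, then there is a $(j+1)$-cover of weight at most $M-2$.
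\end{lemma}

\begin{proof}
We discard the strips, as (ii) allows, and replace each pocket $U$ by certain subsets, its \emph{children}. Refer to Fig.~\ref{fig:pockets}(b). Let $ab$ be the window of $U$, let $e$ be its end edge, let $c$ be the endpoint of $e$ in $U$, and let $ad$ be the edge of $P$ in $U$ at the apex $a$.

Choose $p\in e\setminus U$ close to $b$. Then $p$ lies in no member, so $p\in V_j(s)$. The chord $ap$ cuts off a polygon $Q$, the union of $U$ and the thin triangle $apb$, whose angles at $a$ and $p$ are less than $\pi$. By avoiding finitely many positions for $p$, we make sure that $Q$ is in general position. We shall apply Proposition~\ref{prop:standard} to $Q$, with $\sigma$ equal to the open edge $ap$ or to the vertex $p$. In both cases the pockets of $\sigma$ contain no ordinary point of the triangle $apb$, so they are pockets of $P$ contained in $U$.

\smallskip\noindent{\bf Case 1: $U$ is dependent on no other member.}
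The children of $U$ are the pockets of the open edge $ap$ in $Q$. Any other ordinary point $t\in U$ sees a point of this edge, which lies in $\inte(P)\setminus U$. Prolong this line of sight, turning it slightly if necessary, until it hits a wall point $w$. It cannot return through $ab$, so $w\notin U$. By the assumption of this case, $w$ lies in no other member either. Hence $w\in V_j(s)$ and $t\in V_{j+1}(s)$.

As $Q$ is convex at $a$ and $p$, every wall point of $Q$ on $ad$ or $pc$ sees a point of the open edge $ap$. So the children together overlap at most $|U|-2\leq M-2$ edges. This bounds the weight of each child and each pair of children of $U$.

\smallskip\noindent{\bf Case 2: $U$ is dependent on another member.}
That pair has weight at least $|U|+1$, so $|U|\leq M-1$. The children of $U$ are the pockets of $p$ in $Q$ and the strip $bc$. Any other ordinary point of $U$ sees $p$, and so lies in $V_{j+1}(s)$. To check (ii), let $q$ be a wall point seen from $p$ in a direction so close to that of $pc$ that the triangle $pcq$ contains no vertex of $P$ but $c$. Then $q\in V_{j+1}(s)$, and $q$ sees all wall points of $bc$, which therefore lie in $V_{j+2}(s)$.

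Since $Q$ is convex at $a$, no pocket of $p$ contains $a$. Thus the sizes of these pockets add up to at most $|U|-1$, and every child has size at most $|U|-1$. Call a child \emph{flush with $e$} if it is the strip or a pocket of size exactly $|U|-1$. Such a pocket contains $c$ but does not overlap $pc$. So its apex is $c$, and its window prolongs $e$. We claim:
\begin{equation}\label{eq:flush}
\mbox{two children flush with the same edge $e$ are not dependent,}
\end{equation}
whether or not they have the same parent. Indeed, a line of sight between ordinary points of the two children meets the line of $e$ once in each child, either on the strip or on the window. So it lies on that line. It then starts at a wall point of $e$ or joins windows at opposite ends of $e$. Either way it runs along $e$, which is impossible.

By~\eqref{eq:flush}, a pocket of $p$ that is dependent on the strip $bc$ has size at most $|U|-2$. Hence each child, and each dependent pair of children of $U$, has weight at most $|U|-1\leq M-2$.

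\smallskip
The children of all pockets form a $(j+1)$-cover. It remains to consider dependent children $U'$ and $W'$ of distinct parents $U$ and $W$. The parents are then dependent, so both fall under Case~2, and $|U'|+|W'|\leq |U|+|W|-2$. If $U$ and $W$ have the same end edge, then by~\eqref{eq:flush} one of the two children is not flush with it, and $|U'|+|W'|\leq |U|+|W|-3$. In both situations the pair of children weighs at least two less than the pair of parents.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:condition}}

The pockets of $s$ form a $0$-cover of weight at most $2k+1$. Applying Lemma~\ref{lem:step} $k$ times gives a $k$-cover of weight at most~1. It contains no pocket, so $\inte(P)\subseteq V_k(s)$ by~(i). \qed

\section{Finding a Witness Point}
\label{sec:witness}

Assume $n\geq 4$ and put $h=\floor{n/2}$. A generic point is a \emph{witness} if each of its pockets, and each dependent pair of its pockets, overlaps fewer than $h$ edges. Since $\floor{(n-2)/4}=\floor{(h-1)/2}$, Lemma~\ref{lem:condition} shows that a witness has the property required in Theorem~\ref{thm:radius}.

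\subsection{Heavy Diagonals}

A diagonal $aa'$ \emph{faces} a generic point $s\notin aa'$ if $s$ sees $a$ and $a'$. The triangle $saa'$ then lies in $P$ and meets $\partial P$ only at $a$ and $a'$. The part of $P$ that $aa'$ separates from $s$ is \emph{behind} $aa'$. The \emph{shadow} of $aa'$ is the union of those pockets of $s$ that have apex $a$ or $a'$ and lie behind $aa'$; see Fig.~\ref{fig:pockets}(a). The order of the segments around $a$ shows that a pocket with apex $a$ belongs to the shadow if and only if
\begin{equation}\label{eq:side}
\mbox{the line $sa$ separates $a'$ from the two edges at $a$.}
\end{equation}
A diagonal is \emph{heavy} for $s$ if it faces $s$ and its shadow overlaps at least $h$ edges. The shadow then also contains at least $h$ vertices.

\begin{proposition}\label{prop:heavy}
A generic point $s$ that is not a witness has a heavy diagonal. It can be chosen so that each of its endpoints is incident to an edge overlapped by a pocket of $s$.
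\end{proposition}

\begin{proof}
We place each dependent pair, and each single pocket, in the shadow of a diagonal with such endpoints. If pockets with apexes $a$ and $a'$ are dependent, then ordinary points $u$ and $w$ of their respective windows see each other. The triangle $suw$ is nondegenerate, as $uw$ contains no vertex and the windows lie on different rays from $s$. It lies in $P$ and has $a$ and $a'$ in the relative interiors of two sides. So $aa'$ is a diagonal facing $s$, and~\eqref{eq:side} holds at both ends.

For a single pocket with window $ab$, walk from $b$ along the end edge, away from the pocket, to the first point $w$ that is a vertex or the end of another window. Let $a'$ be this vertex or the apex of that window, respectively. The triangle $sbw$ lies in $P$, so again $aa'$ is a diagonal facing $s$, and~\eqref{eq:side} holds at $a$.
\end{proof}

\subsection{A Most Balanced Diagonal}

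The \emph{balance} of a diagonal with $m$ and $n-m$ edges of $P$ on its two sides is $\min(m,n-m)$. Fix a diagonal $xy$ of maximum balance, and draw it vertically with $y$ on top.

\begin{proposition}\label{prop:balance}
Let $\delta\neq xy$ be a diagonal that does not cross $xy$ and has $m\geq h$ edges on its side away from $xy$. Then $m=h$, $n=2h+1$, and $\delta$ lies on the side of $xy$ with $h+1$ edges. In particular, $\delta$, $xy$, and an edge of $P$ form a triangle.
\end{proposition}

\begin{proof}
Let $m'>m$ be the number of edges on the side of $xy$ containing $\delta$. By the choice of $xy$, we have $\min(m,n-m)\leq n-m'<n-m$, so $m\leq n-m'$. Hence equality holds throughout $2h+1\leq 2m+1\leq m+m'\leq n\leq 2h+1$.
\end{proof}

Consequently, a heavy diagonal of a generic point $s\in xy$ meets the closed segment $xy$ in exactly one point. We call it \emph{upper} or \emph{lower} for $s$ according as this point is above or below $s$.

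We first treat the ends of $xy$. Let $D_y$ be an open disk centered at $y$, of radius at most $|xy|/2$, that meets no line through two vertices other than $y$. Let $y^*\in D_y$ be a generic point strictly on the inner side of the lines of both edges at $y$. Define $D_x$ and $x^*$ in the same way.

\begin{lemma}\label{lem:ends}
If $y^*$ is not a witness, then every point $s\neq y$ of $xy\cap D_y$ has a lower heavy diagonal. Symmetrically, if $x^*$ is not a witness, then every point $s\neq x$ of $xy\cap D_x$ has an upper heavy diagonal.
\end{lemma}

\begin{proof}
By the choice of $D_y$, the point $s$ is generic, and $y^*$ sees both edges at $y$ entirely. So Proposition~\ref{prop:heavy} gives a heavy diagonal $aa'$ for $y^*$ with $y\notin\{a,a'\}$. It misses the connected set $D_y\cap P$, so $s$ is not behind it. By Proposition~\ref{prop:balance} it meets $xy$, necessarily below $s$.

As a point moves straight from $y^*$ toward $y$, its segments to $a$ and $a'$ meet no further vertex, so they stay in $P$. Hence the triangle $yaa'$ lies in $P$. This triangle contains $s$, so $aa'$ faces $s$. Now let $a$, say, be an apex in the shadow for $y^*$. As a source moves from $y^*$ to $s$ within $D_y$, the ray from $a$ pointing away from the source passes over no vertex. So it keeps entering $\inte(P)$ behind $aa'$ and keeps hitting the same edge. Thus the shadow for $s$ overlaps every edge that the shadow for $y^*$ does.
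\end{proof}

The next lemma says that an upper heavy diagonal cannot give way directly to a lower one.

\begin{lemma}\label{lem:switch}
Let $s_1,z,s_2$ be interior points of $xy$, in this order from bottom to top, such that all points of $s_1s_2$ other than $z$ are generic. There are no diagonals $\delta_1$ and $\delta_2$ such that $\delta_1$ is upper heavy throughout $[s_1,z)$ and $\delta_2$ is lower heavy throughout $(z,s_2]$.
\end{lemma}

\begin{proof}
Suppose there are, and let $S_i$ be the shadow of $\delta_i$ for $s_i$. By Proposition~\ref{prop:standard}(c), we may move $s_1$ and $s_2$ as close to $z$ as we like without changing the apexes or the overlapped edges of the shadows. The point $z$ lies in the triangle spanned by $s_i$ and $\delta_i$, so it sees the endpoints of both diagonals.

We first show that $S_1$ and $S_2$ have no common point on $\partial P$. Suppose they have a common apex $a$. Then $a\neq x,y$, since $x\notin\delta_1$ and $y\notin\delta_2$. By~\eqref{eq:side}, the two edges at $a$ lie on the same side of the line $s_1a$ as $x$, and on the same side of the line $s_2a$ as $y$. Letting $s_1,s_2\to z$ puts both edges on the line $za$, contrary to general position. So all apexes are distinct. As $z$ sees them in distinct directions, we can separate them from each other along $\partial P$ by finitely many wall points seen from $z$. These wall points are also seen from $s_1$ and $s_2$, once these are close to $z$. Each pocket in $S_1$ or $S_2$ meets $\partial P$ in an arc that contains its apex and none of these wall points. Hence the arcs are disjoint.

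If $\delta_i$ crosses $xy$, then $S_i$ contains neither $x$ nor $y$, because $s_i$ sees both and neither is an apex of $S_i$. So if both diagonals cross $xy$, then $P$ has at least $h+h+2>n$ vertices, a contradiction.

By symmetry, we may now assume that $\delta_1$ does not cross $xy$. By Proposition~\ref{prop:balance}, it lies on the side $F$ of $xy$ with $h+1$ edges and forms a triangle with $xy$ and an edge $f$. Then $S_1$ overlaps every edge of $P$ in $F$ except $f$. Some pocket of $S_2$ also lies in $F$. If $\delta_2$ does not cross $xy$, this follows from Proposition~\ref{prop:balance}. If it does, it follows because the other side has only $h-1$ vertices besides $x$ and $y$. This pocket contains an entire edge, which by disjointness must be $f$. But $s_2$ sees $f$ across the triangle, a contradiction.
\end{proof}

\subsection{Searching the Diagonal}

We use three standard tools. After $O(n\log n)$ preprocessing time, one can find the first edge of the shortest path in $P$ between two points in $O(\log n)$ time~\cite{GH89}, the first boundary point hit by a ray in $O(\log n)$ time~\cite{HS95}, and the visibility polygon of a point in $O(n)$ time~\cite{GHL87}.

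The \emph{candidates} of a generic point $s$ are the diagonals incident to the apex of a pocket of $s$ of size at least $h/2$. Every heavy diagonal is a candidate. There are at most $2n/h\leq 5$ such pockets, and hence $O(n)$ candidates. We can list them and decide which are heavy in $O(n)$ time, using~\eqref{eq:side} and the visibility polygons of $s$ and of these apexes.

\begin{lemma}\label{lem:setup}
In $O(n\log n)$ time one can compute a diagonal $xy$ of maximum balance, a sorted list of $O(n)$ points of $xy$ that includes all its nongeneric interior points, and $D_x$, $D_y$, $x^*$, $y^*$.
\end{lemma}

\begin{proof}
Number the vertices $v_0,\ldots,v_{n-1}$ along $\partial P$, modulo $n$. If $v_i$ sees $v_{i+h}$, this gives a most balanced diagonal. Otherwise $v_{i+h}$ lies in a pocket of $v_i$. The first edge $v_ia$ of the shortest path to $v_{i+h}$ gives its apex $a$, and one ray shot gives its end edge. Let $v_ia'$ be the first edge of the shortest path to the endpoint of the end edge outside the pocket. Then $a'$ is this endpoint or the apex of a second pocket with the same end edge. So $v_i$ sees no vertex strictly between $a$ and $a'$ on the boundary arc through $v_{i+h}$. If $v_i$ has any diagonal, a best one is therefore $v_ia$ or $v_ia'$. This takes $O(\log n)$ time per vertex.

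If $s\in xy$ is a nongeneric interior point, then some segment in $P$ runs from a vertex $g$ through a vertex $a$ to $s$. The chord from $a$ through $s$ separates $x$ from $y$. So the shortest path from $g$ to one of them meets this chord, and hence begins with $ga$. It suffices to intersect $xy$ with the lines of the first edges of the shortest paths from each $g\neq x,y$ to $x$ and to $y$.

Finally, sort the lines that join $y$ to the other vertices. Let $\theta$ be the smallest angle between two of them, and $r$ the distance from $y$ to the nearest other vertex. A line through vertices $u,v\neq y$ has distance $|yu|\,|yv|\sin(\angle uyv)/|uv|\geq (r/2)\sin\theta$ from $y$. We take this bound as the radius of $D_y$, and choose $y^*$ strictly between two consecutive lines, on the inner side of both edges at $y$. The same works for $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
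The case $n=3$ is trivial, so let $n\geq 4$ and apply Lemma~\ref{lem:setup}. Pick interior points $s_1\in xy\cap D_x$ and $s_2\in xy\cap D_y$. If $s_1$ has no upper heavy diagonal, then $x^*$ is a witness by Lemma~\ref{lem:ends}. If $s_2$ has no lower one, then $y^*$ is a witness.

Otherwise we run a binary search, maintaining that $s_1$ lies below $s_2$, that $s_1$ has an upper heavy diagonal, and that $s_2$ has a lower one. While at least two listed points lie strictly between $s_1$ and $s_2$, test an unlisted point $s$ that splits them as evenly as possible. If $s$ has no heavy diagonal, it is a witness by Proposition~\ref{prop:heavy}. Otherwise it replaces $s_1$ or $s_2$.

If no witness is found, then after $O(\log n)$ tests at most one nongeneric point lies between $s_1$ and $s_2$. By Proposition~\ref{prop:standard}(c), every generic point of $s_1s_2$ now has the same candidates as $s_1$ or as $s_2$. Add to the list the $O(n)$ points where these candidates cross $xy$, and resume the search.

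This time the search must find a witness. Otherwise it ends with a point $z$ strictly between $s_1$ and $s_2$ such that no other point strictly between them is listed. The upper heavy diagonal of $s_1$ then stays upper heavy throughout $[s_1,z)$, since the source remains generic and does not cross it. Likewise the lower heavy diagonal of $s_2$ stays lower heavy throughout $(z,s_2]$. This contradicts Lemma~\ref{lem:switch}. So a witness exists, and we find one with $O(\log n)$ tests of $O(n)$ time each. Lemma~\ref{lem:condition} gives the upper bound.

For the lower bound, take the zig-zag corridor with the $2h$ vertices $(0,0)$, $(h,\,h\bmod 2)$, and $(i,\,(i\bmod 2)\pm\frac15)$ for $0<i<h$. Subdivide one edge if $n$ is odd, and perturb the vertices slightly into general position. The vertical cross-sections at the $h$ abscissas $\frac12,\frac32,\ldots,h-\frac12$ lie between the heights $\frac14$ and $\frac34$, while those at $1,\ldots,h-1$ avoid this range. So no segment in the polygon meets two of the former. Take interior points $t_1$ and $t_2$ near the two ends of the corridor. If both lie in $V_k(s)$, then they are joined through $s$ by a path of at most $2(k+1)$ segments, which meets all $h$ of these cross-sections. Hence $2(k+1)\geq h$, that is, $k\geq\floor{(h-1)/2}=\floor{(n-2)/4}$.
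\end{proof}

\section{Conclusions}

The proof also locates the light source: for any diagonal of maximum balance, there is a witness on it or arbitrarily close to one of its endpoints. Moreover, at most $n-2$ edges lie behind a diagonal. So Lemma~\ref{lem:condition} and the proof of Proposition~\ref{prop:heavy} show that every generic source lights $\inte(P)$ within $\floor{n/2}-1$ reflections. This recovers the diameter bound of~\cite{BCF16} for generic sources in polygons in general position, although that paper needs neither assumption. We do not know whether a witness can be computed in linear time.

\end{document}
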